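\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}

\title{Robustness of Information and Mechanism Design\\ to Agents' Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when optimal design survives small Knightian uncertainty about preferences. The setting is Myerson's finite model, with any number of agents, private types, hidden actions, and externalities. We show that the designer's value is continuous in preferences for every objective if and only if it is robust for every objective, under either the max-min or the regret criterion. If the designer observes a state or takes a decision, this holds if and only if every incentive-compatible outcome is a limit of \emph{strictly} incentive-compatible ones. It is then also equivalent to robustness to tie-breaking, and to robustness to small private perturbations with arbitrary higher-order beliefs. Finally, these properties hold on an open set of preferences of full measure.
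\end{abstract}

\section{Introduction}

Bayesian persuasion \citep{KG}, information design in games \citep{BM}, and Bayesian mechanism design are instances of one model, due to \citet{M82}. A designer commits to a rule that collects reports from agents, takes a decision, and sends private signals, after which the agents act. The central observation is the revelation principle: the designer's value is the value of a linear program whose constraints ask each agent to be honest and obedient.

The solution of this program is tuned to the agents' exact utilities. Its constraints bind, and all ties are broken in the designer's favor. It is thus open to the objection of \citet{W87} that the theory leans too heavily on common knowledge. Does the value survive if preferences are known only approximately?

\citet*{GHS}, henceforth GHS, answer this question for the persuasion of one uninformed receiver. They separate \emph{continuity}, which concerns an ignorant modeler, from \emph{robustness}, which concerns an ignorant sender. They prove that the two are equivalent, that both are equivalent to robustness to tie-breaking, and that all hold generically. Their sender protects herself by moving each posterior into the interior of a best-reply region.

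With several agents this remedy is unavailable. Strengthening one agent's incentives weakens another's, and indifferences may be forced by equilibrium. For example, no game near matching pennies has a correlated equilibrium with strict incentives. One might therefore expect multi-agent design to be fragile on open sets of preferences. The following example shows the difficulty and hints at its resolution.

\begin{example}\label{ex:pennies}
A designer observes a uniformly distributed state $\omega\in\{0,1\}$. Two agents choose $a_1,a_2\in\{0,1\}$. Agent 1 wins one unit from agent 2 if the actions match and loses one unit otherwise. He also receives a small bonus $b$ if $a_1=\omega$. The designer wants to maximize $r=\Pr(a_1=\omega)$.

If $b=0$, she reveals the state to agent 1 alone. It is an equilibrium for him to match the state while agent 2 randomizes, so her value is $1$.

Now take any $b$ and any equilibrium of any mechanism, and let $q=\Pr(a_1=a_2)$. By always reversing his action, agent 1 gains $2(1-2q)+b(1-2r)$, and agent 2 gains $2(2q-1)$. Neither gain is positive, so $b(1-2r)\le 0$. For every $b<0$, the value is therefore at most $1/2$. Continuity fails at $b=0$, although each action is the unique best reply on an open set of beliefs. The failure becomes visible only when the incentive constraints of different agents are added.

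If $b>0$, the designer can recommend $a_1=\omega$, and recommend $a_2\ne\omega$ with probability $1/2+b/8$. Each agent then loses $b/2$ by disobeying. A slight dependence of payoffs on the state has allowed her to remove every indifference.\hfill$\square$
\end{example}

Our main result is that the last case is the general one. Suppose that the designer has at least two states or at least two decisions. Then her value is continuous for every objective if and only if every incentive-compatible outcome can be approximated by direct mechanisms in which each deviation either strictly hurts the deviator or leaves the outcome unchanged. This is so for almost all preferences. The approximating mechanisms need no favorable tie-breaking. They work when the agents are as ignorant about each other as the designer is about them, and ignorance of size $\delta$ costs $O(\delta)$.

Section~\ref{sec:model} presents the model. Section~\ref{sec:equiv} shows that continuity and the two forms of robustness are equivalent in every design problem (Theorem~\ref{thm:equiv}), by giving one condition that is sufficient and necessary for all three. Section~\ref{sec:strict} proves the equivalence with strict incentives, with robustness to tie-breaking, and with robustness to beliefs (Theorem~\ref{thm:strict}). It then establishes genericity (Theorem~\ref{thm:generic}) and extends the analysis to multistage problems. Section~\ref{sec:limits} describes the limits of the results. Proofs not given in the text are in the appendices.

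\subsection{Related literature}

The closest papers are GHS and \citet*{LRS}; the latter prove generic robustness to tie-breaking. Both treat a single receiver. Our definitions of continuity and robustness, and Lemma~\ref{lem:guarantee}, are adapted from GHS. Their equivalence holds for each objective separately, whereas ours concerns all objectives at once. Section~\ref{sec:limits} shows that their four-way equivalence is false for a fixed objective once there are two receivers.

A second line of work studies generic games. \citet{DR} show that \emph{separated} Bayes correlated equilibria are generically dense. Separation permits indifference between recommendations that carry the same belief, as in a mixed equilibrium, so a separated equilibrium need not survive a change in payoffs. We remove these remaining indifferences whenever there are two states, and we allow private types that must be elicited. \citet*{DHP} study the dimension of the correlated equilibrium polytope in generic games of complete information. Generic continuity itself is a standard property of semialgebraic correspondences \citep{BZ}. Our contribution is to show what continuity implies.

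A third line concerns strict incentives in implementation. Our notion of strictness extends the strict-if-responsive condition of \citet*{CSS} to hidden actions. \citet*{CMP} relate strictness to a version of the continuous implementation of \citet{OT}. Known approximations by strict mechanisms use structure such as private values, which lets the designer reward each agent separately \citep{AM,ES}. We assume no such structure. Finiteness matters: with a continuum of multidimensional types, \citet*{JMM} obtain a generic impossibility of locally robust implementation.

Finally, our main tool is dual reduction. It grew out of the existence proofs of \citet{HS} and \citet{NM}, was introduced by \citet{M97}, was developed by \citet{V10}, and was extended to Bayesian games by \citet{M25}. Lemmas~\ref{lem:dual} and~\ref{lem:proj} are a version of that construction, which we prove in the form we need. Iterated dual reduction reaches strict incentives by discarding outcomes, possibly including the optimal one. We show that continuity is exactly the condition under which nothing is discarded. We also show that the agents then need not randomize, provided the designer has two states or two decisions.

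\section{Model and Preliminaries}\label{sec:model}

There are a designer (she) and agents $i=1,\dots,n$ (each he). The designer observes a state $\omega\in\Omega$ and takes a decision $d\in D$. Agent $i$ observes a type $t_i\in T_i$ and takes an action $a_i\in A_i$. All these sets are finite and nonempty, and any of them may be a singleton. The prior $p$ has full support on $\Omega\times T$.

Let $Z=\Omega\times T\times D\times A$. Agent $i$ has utility $u_i\in\R^Z$. We write $\theta=(u_1,\dots,u_n)$, denote the \emph{design problem} by $G(\theta)$, and let $\Ball_\delta(\theta)$ be the closed ball in the sup norm. An \emph{objective} for the designer is a function $v:Z\to[0,1]$. Information design is the case in which $D$ and the $T_i$ are singletons. Mechanism design is the case in which $\Omega$ and the $A_i$ are singletons.

A \emph{mechanism} $\pi$ gives each agent finite sets of messages and signals, and maps the state and the messages to a lottery over the decision and the signals. Each agent sends a message, privately observes his signal, and acts. A strategy profile induces an \emph{outcome} $\mu(d,a\mid\omega,t)$. Let $\M\subset X:=\R^Z$ be the set of all maps from $\Omega\times T$ to $\Delta(D\times A)$. For $h,x\in\R^Z$ put
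\[
\ip{h}{x}=\sum_{z=(\omega,t,d,a)}p(\omega,t)\,h(z)\,x(z).
\]
Let $W_v(\theta,\pi)$ be the largest value of $\ip{v}{\mu}$ over Bayes--Nash equilibrium outcomes of $\pi$ at $\theta$. The designer's value is $V_v(\theta)=\sup_\pi W_v(\theta,\pi)$.

Each $\mu\in\M$ is also a \emph{direct mechanism}, in which messages are types and signals are recommended actions. A pure strategy of agent $i$ in such a mechanism, called a \emph{deviation}, is a pair $s=(\varphi,\psi)$ with $\varphi:T_i\to T_i$ and $\psi:T_i\times A_i\to A_i$. We identify it with the linear map $x\mapsto xs$ on $X$ given by
\begin{equation}\label{eq:dev}
(xs)(d,a\mid\omega,t)=\sum_{b_i:\ \psi(t_i,b_i)=a_i}x\bigl(d,b_i,a_{-i}\mid\omega,\varphi(t_i),t_{-i}\bigr).
\end{equation}
Let $S_i$ be the set of these maps. The identity $I$ is honest and obedient play. Mixed strategies are convex combinations of deviations, and the profile $(\gamma_1,\dots,\gamma_n)$ yields the outcome $\mu\gamma_1\cdots\gamma_n$. Two properties carry most of the analysis.

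\begin{itemize}
\item[(S1)] $\M=\K^\Omega$, where the polytope $\K$ is the intersection of an affine subspace with the nonnegative orthant and contains a strictly positive point.
\item[(S2)] $S_i$ is a finite set of nonnegative matrices that contains $I$ and is closed under products. Each acts in the same way on the $|\Omega|$ components of $X$ and maps $\K$ into itself. Deviations of different agents commute.
\end{itemize}
For closure under products, note that $ss'$ has report $\varphi(\varphi'(t_i))$ and action $\psi'(t_i,\psi(\varphi'(t_i),b_i))$. The set of \emph{incentive-compatible} outcomes is
\[
P(\theta)=\{\mu\in\M:\ \ip{u_i}{\mu s-\mu}\le0\ \text{ for all } i\text{ and } s\in S_i\}.
\]

\begin{lemma}\label{lem:rev}
$P(\theta)$ is a nonempty polytope and equals the set of equilibrium outcomes of all mechanisms. Hence $V_v(\theta)=\max_{\mu\in P(\theta)}\ip{v}{\mu}$. This function is upper semicontinuous in $\theta$.
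\end{lemma}

\begin{definition}
$G(\theta_0)$ is \textbf{continuous} if $V_v$ is continuous at $\theta_0$ for every objective $v$.
\end{definition}

\subsection{Robustness}

Suppose that the designer knows only that $\theta$ lies in a set $\Theta$. For now the agents know $\theta$; we drop this assumption in Section~\ref{sec:strict}. A max-min designer maximizes $\inf_{\theta\in\Theta}W_v(\theta,\pi)$. A regret-minimizing designer minimizes $\sup_{\theta\in\Theta}[V_v(\theta)-W_v(\theta,\pi)]$. Exact optima need not exist among finite mechanisms, so we call $\pi$ \emph{$\delta$-optimal} for a criterion if it comes within $\delta$ of the optimal value of that criterion.

\begin{definition}
$G(\theta_0)$ is \textbf{MM-robust} if for every objective $v$ and $\epsilon>0$ there is $\delta>0$ with the following property. Whenever $\theta_0\in\Theta\subseteq\Ball_\delta(\theta_0)$ and $\pi$ is $\delta$-optimal for the max-min criterion,
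\[
|W_v(\theta,\pi)-V_v(\theta_0)|\le\epsilon\qquad\text{for all }\theta\in\Theta.
\]
It is \textbf{RM-robust} if the same holds for the regret criterion.
\end{definition}

\section{Continuity Is Equivalent to Robustness with Many Agents}\label{sec:equiv}

Continuity allows a different mechanism for each nearby $\theta$, while robustness asks for one mechanism that serves them all. The two requirements nevertheless coincide.

\begin{theorem}\label{thm:equiv}
In every design problem $G(\theta_0)$, continuity, MM-robustness, and RM-robustness are equivalent.
\end{theorem}

To state the condition behind the theorem, fix $\theta_0=(u_1,\dots,u_n)$ and write $P=P(\theta_0)$. Call $s\in S_i$ \emph{tight} if $\ip{u_i}{\mu s-\mu}=0$ for every $\mu\in P$, and let $J_i$ be the set of tight deviations. It contains $I$. By averaging finitely many outcomes, we can fix $\nu\in P$ such that
\begin{equation}\label{eq:nu}
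\ip{u_i}{\nu s-\nu}<0\qquad\text{for all $i$ and all }s\in S_i\setminus J_i.
\end{equation}
Let $\Cone=\{(\lambda_\omega\kappa_\omega)_{\omega\in\Omega}:\lambda_\omega\ge0,\ \kappa_\omega\in\K\}$ be the cone of outcomes with reweighted states. The next lemma generalizes the step of adding constraints in Example~\ref{ex:pennies}.

\begin{lemma}\label{lem:dual}
There are convex combinations $\rho_i$ of the elements of $J_i$, with all weights positive, such that
\begin{equation}\label{eq:dual}
\sum_i\ip{u_i}{x\rho_i-x}\ge0\qquad\text{for every }x\in\Cone.
\end{equation}
\end{lemma}

Fix such $\rho_1,\dots,\rho_n$. Let $\Gamma_i$ be the convex hull of all finite products of elements of $J_i$. It is a polytope closed under products, so the powers of $\rho_i$ are bounded. Hence
\[
E_i=\lim_{m\to\infty}\frac1m\sum_{k=0}^{m-1}\rho_i^k\ \in\Gamma_i
\]
exists, is a projection onto the vectors fixed by $\rho_i$, and satisfies $E_i\rho_i=\rho_iE_i=E_i$. Put $E=E_1\cdots E_n$.

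\begin{lemma}\label{lem:proj}
For every $i$ and $\gamma\in\Gamma_i$:
\begin{enumerate}
\item[(a)] $E_i\gamma E_i=E_i$;
\item[(b)] $\ip{u_i}{xE\gamma}=\ip{u_i}{xE}$ for every $x\in\spn\Cone$.
\end{enumerate}
\end{lemma}

Dual reduction keeps only the outcomes fixed by all the $\rho_i$. Our condition says that it keeps every incentive-compatible outcome.

\begin{definition}
$G(\theta_0)$ is \textbf{lossless} if $\mu\rho_i=\mu$ for every $\mu\in P$ and every $i$.
\end{definition}

We will show that this condition is equivalent to continuity, so it does not depend on the choice of the $\rho_i$.

\subsection{Losslessness Is Sufficient}

As in GHS, it is enough to find one mechanism with a good guarantee.

\begin{lemma}\label{lem:guarantee}
Suppose that for every $v$ and $\epsilon>0$ some mechanism $\pi^*$ satisfies $W_v(\theta,\pi^*)\ge V_v(\theta_0)-\epsilon$ on a neighborhood of $\theta_0$. Then $G(\theta_0)$ is continuous, MM-robust, and RM-robust. Moreover, either form of robustness implies continuity.
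\end{lemma}

We also use the following observation, where $\aff P$ is the affine hull of $P$.

\begin{lemma}\label{lem:aff}
If $y\in\M$ and $\ip{u_i}{ys-y}\le0$ for all $i$ and $s\in J_i$, then $y\in\aff P$. In a lossless problem, therefore, $yE=y$.
\end{lemma}
\begin{proof}
By \eqref{eq:nu}, $(1-\epsilon)\nu+\epsilon y\in P$ for small $\epsilon>0$.
\end{proof}

\begin{proposition}[Sufficient Condition]\label{prop:suff}
A lossless problem satisfies the hypothesis of Lemma~\ref{lem:guarantee}, with $\pi^*$ a direct mechanism.
\end{proposition}

The designer mixes an optimal outcome with a little of $\nu$, which deters all deviations that are not tight. She leaves the agents to find an equilibrium among the tight ones. Losslessness forces every such equilibrium to produce almost the intended outcome. In particular, she never asks the agents to report $\theta$.

\subsection{Losslessness Is Necessary}

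Write $\theta_0+\lambda h^i$ for the profile in which $\lambda h$ is added to $u_i$.

\begin{proposition}[Necessary Condition]\label{prop:nec}
Suppose that $\ip{h}{\mu\rho_i-\mu}>0$ for some $\mu\in P$, some $i$, and some $h\in\R^Z$. Then there is a rational-valued objective $v$ such that
\begin{equation}\label{eq:jump}
\sup_{\lambda>0}V_v(\theta_0+\lambda h^i)<V_v(\theta_0).
\end{equation}
In particular, a continuous problem is lossless.
\end{proposition}

\begin{proof}
If $x\in P(\theta_0+\lambda h^i)$ with $\lambda>0$, then no agent $j$ gains from $\rho_j$, so
\[
\sum_j\ip{u_j}{x\rho_j-x}+\lambda\ip{h}{x\rho_i-x}\le0.
\]
By \eqref{eq:dual}, the linear functional $x\mapsto\ip{h}{x\rho_i-x}$ is nonpositive on $P(\theta_0+\lambda h^i)$. It is positive at $\mu\in P$. Since $p$ has full support, the functional equals $\ip{f}{x}$ for some $f\in\R^Z$. A positive affine transformation of $f$ is an objective satisfying \eqref{eq:jump}. So is any close enough rational objective, because $|V_v-V_{v'}|\le\|v-v'\|_\infty$.

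If the problem is not lossless, then some $\mu\rho_i-\mu$ has a nonzero coordinate. Take $h$ to be plus or minus the indicator of that coordinate.
\end{proof}

Propositions~\ref{prop:suff} and~\ref{prop:nec}, together with Lemma~\ref{lem:guarantee}, prove Theorem~\ref{thm:equiv}.

\section{Strict Incentives, Tie-Breaking, and Genericity}\label{sec:strict}

In Proposition~\ref{prop:suff} the agents may have to randomize with probabilities that depend on each other's exact utilities. We now show that a designer with a state or a decision can dispense with this.

\begin{definition}
An outcome $\mu\in P$ is \textbf{strict} if for every $i$ and $s\in S_i$, either $\mu s=\mu$ or $\ip{u_i}{\mu s}<\ip{u_i}{\mu}$. A deviation $s$ is \textbf{critical} if it is tight and $\mu s\ne\mu$ for some $\mu\in P$.
\end{definition}

The case $\mu s=\mu$ covers, for example, exchanging two reports that the mechanism treats alike. Whether a critical deviation exists can be checked by finitely many linear programs.

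Given an equilibrium $\sigma$ of a mechanism $\pi$ at $\theta_0$, let $\underline W_v(\pi,\sigma)$ be the designer's lowest payoff over all profiles $\sigma'$ in which each $\sigma_i'$ is a best reply to $\sigma_{-i}$. With one uninformed receiver, this is the payoff under sender-worst tie-breaking.

\begin{definition}
$G(\theta_0)$ is \textbf{robust to tie-breaking} if $\sup_{\pi,\sigma}\underline W_v(\pi,\sigma)=V_v(\theta_0)$ for every $v$.
\end{definition}

Next we drop common knowledge of preferences among the agents. A \emph{type space} gives each agent a countable set $K_i$, a surjection $\tau_i:K_i\to T_i$, beliefs $\beta_i:K_i\to\Delta(\Omega\times K_{-i})$, and a utility $\tilde u_i(\omega,k,d,a)$. It is \emph{$\delta$-close} to $G(\theta_0)$ if
\begin{itemize}
\item $|\tilde u_i(\omega,k,d,a)-u_i(\omega,\tau(k),d,a)|\le\delta$ everywhere, and
\item under each $\beta_i(k_i)$, the law of $(\omega,\tau_{-i}(k_{-i}))$ is within $\delta$ of $p(\cdot\mid\tau_i(k_i))$ in the $\ell_1$ norm.
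\end{itemize}
Beliefs about the perturbations are unrestricted at every order and need not come from a common prior. A mechanism \emph{secures} a payoff in a type space if it has an interim equilibrium that gives the designer at least that payoff under every distribution of $(\omega,k)$ for which $(\omega,\tau(k))$ has law $p$.

\begin{definition}
$G(\theta_0)$ is \textbf{robust to beliefs} if for every $v$ and $\epsilon>0$ there are $\delta>0$ and a mechanism that secures $V_v(\theta_0)-\epsilon$ in every $\delta$-close type space.
\end{definition}

\begin{theorem}\label{thm:strict}
Suppose that $|\Omega|\ge2$ or $|D|\ge2$. Then the properties in Theorem~\ref{thm:equiv} are equivalent to each of the following:
\begin{enumerate}
\item[(a)] No deviation is critical.
\item[(b)] Strict outcomes are dense in $P(\theta_0)$.
\item[(c)] $G(\theta_0)$ is robust to tie-breaking.
\item[(d)] $G(\theta_0)$ is robust to beliefs.
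\end{enumerate}
When they hold, there is $C>0$ such that, for every $v$ and $0<\delta\le1/C$, one direct mechanism secures $V_v(\theta_0)-C\delta$ in all $\delta$-close type spaces, with honest and obedient play.
\end{theorem}

The theorem follows from two propositions.

\begin{proposition}\label{prop:tie}
In every design problem, (a), (b), and (c) are equivalent, and they imply (d) with the bound $C\delta$.
\end{proposition}

\begin{proposition}\label{prop:main}
If $|\Omega|\ge2$ or $|D|\ge2$, then a lossless problem has no critical deviation.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Continuity implies (a) by Propositions~\ref{prop:nec} and~\ref{prop:main}. In view of Proposition~\ref{prop:tie}, it remains to show that (d) implies continuity. Each $G(\theta)$ with $\theta\in\Ball_\delta(\theta_0)$ is a $\delta$-close type space with $K_i=T_i$, so Lemma~\ref{lem:guarantee} applies.
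\end{proof}

Proposition~\ref{prop:main} is the central step, and its idea is a count of dimensions. Suppose that tight deviations let the agents move the outcome in $m>0$ independent directions. Keeping the agents indifferent among those moves takes $m$ linear equations. A designer with two states can make the moves on the agents' behalf, separately in each state, which gives her $2m$ parameters. Some nonzero choice of the parameters therefore preserves all the indifferences. It leads to an incentive-compatible outcome that dual reduction discards, contradicting losslessness.

We now turn to genericity.

\begin{theorem}\label{thm:generic}
Fix the finite sets and the prior. For all $\theta$ in an open set of full Lebesgue measure, $G(\theta)$ is continuous, MM-robust, and RM-robust. If $|\Omega|\ge2$ or $|D|\ge2$, it also has all the properties in Theorem~\ref{thm:strict}.
\end{theorem}

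GHS caution that economic structure can place a model in the exceptional set. In information design, we can leave the strategic interaction entirely unperturbed. It may be zero-sum, symmetric, or an auction. Only a payoff term that depends on the state and the agent's own action needs to be generic.

\begin{proposition}\label{prop:own}
Suppose that $D$ and all $T_i$ are singletons and $|\Omega|\ge2$. Fix any utilities $u_i$. For almost every $(g_i)_i\in\prod_i\R^{\Omega\times A_i}$, the problem with utilities $u_i(\omega,a)+g_i(\omega,a_i)$ has all the properties in Theorem~\ref{thm:strict}.
\end{proposition}

The results also cover dynamic design. In a \emph{multistage problem}, the stage described in Section~\ref{sec:model} is played finitely many times. Each period's state and types are drawn from a full-support distribution that may depend on all past states, types, decisions, and actions. Utilities and objectives depend on the whole history of these variables, and the solution concept is Nash equilibrium.

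\begin{proposition}\label{prop:dyn}
In multistage problems, Theorem~\ref{thm:equiv} and the first assertion of Theorem~\ref{thm:generic} hold. If the first-period state takes at least two values, continuity is also equivalent to each of (a), (b), and (c).
\end{proposition}

\subsection{Three Limits}\label{sec:limits}

First, Theorem~\ref{thm:strict} needs its hypothesis. Remove the state from Example~\ref{ex:pennies}. Every game near matching pennies has a unique correlated equilibrium, which is its completely mixed Nash equilibrium. These problems are continuous, but playing a constant action is a critical deviation. So a pure mediator can lack strict incentives on an open set of games, although Theorem~\ref{thm:equiv} still applies to her.

Second, the equivalence with tie-breaking does not hold objective by objective. Take Example~\ref{ex:pennies} with $b=0$, and let the designer want $a_1=a_2$. The two gains from reversal sum to zero, so both vanish and $q=1/2$ in every equilibrium of every mechanism. Since $P(\cdot)$ has a closed graph, the continuity and robustness requirements hold for this objective. The gain from reversal is the sum of the gains from the two constant actions, so both constant actions are best replies for each agent. Ties can then be broken toward $a_1=0$ and $a_2=1$, which gives the designer $0$.

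Third, the guarantee is local. As in GHS, it is not uniform over problems: in Example~\ref{ex:pennies}, $C$ must grow without bound as $b\downarrow0$. Our perturbations are also small for every type. We make no claim about the rare but large perturbations of \citet{KM}, which can upset even strict equilibria.

\appendix

\section{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:rev}]
The first claim is the revelation principle. Let $\sigma$ be an equilibrium of a mechanism, with outcome $\mu$, and let $s=(\varphi,\psi)\in S_i$. Type $t_i$ can behave as type $\varphi(t_i)$ does under $\sigma_i$, and apply $\psi(t_i,\cdot)$ to the resulting action. Call this strategy $\sigma_is$. It yields the outcome $\mu s$, so $\mu\in P(\theta)$. Conversely, honesty and obedience form an equilibrium of each direct mechanism in $P(\theta)$. The set is nonempty by Nash's theorem. Finally, $P(\cdot)$ has a closed graph and $\M$ is compact, so $V_v$ is upper semicontinuous.
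\end{proof}

\section{Proofs for Section~\ref{sec:equiv}}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
We use strict complementarity \citep{GT}: in a finite zero-sum game, a row that earns the value against every optimal column strategy has positive probability in some optimal row strategy.

Consider the game whose rows are the pairs $(i,s)$ with $s\in S_i$, whose columns are the vertices $x$ of $\M$, and whose payoff is $\ip{u_i}{xs-x}$. Its value is zero, because $I\in S_i$ and $P\ne\emptyset$. A column strategy is optimal exactly when its mean lies in $P$. Optimal row strategies therefore use only tight deviations, and an average of optimal row strategies uses all of them. Let $\alpha$ be such an average, and put
\[
\rho_i=I+\sum_{s\in J_i}\alpha(i,s)(s-I).
\]
This is a convex combination with positive weight on every element of $J_i$. Writing $F(x)$ for the sum in \eqref{eq:dual}, we have $F\ge0$ on $\M$.

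To extend the inequality to $\Cone$, write $F(x)=\sum_\omega F_\omega(x_\omega)$. Fix $\omega$ and $\kappa\in\K$. Consider the finite game in which agent $i$ chooses $s_i\in S_i$ and receives the state-$\omega$ part of $\ip{u_i}{\cdot}$, evaluated at $\kappa s_1\cdots s_n$. Let $\gamma$ be a mixed equilibrium and $\kappa^*_\omega=\kappa\gamma_1\cdots\gamma_n$. Since $\gamma_i\rho_i$ is an available strategy, $F_\omega(\kappa^*_\omega)\le0$. Applying $F\ge0$ to the outcome that equals any $\kappa'\in\K$ in state $\omega$ and $\kappa^*_{\omega'}$ in each other state $\omega'$ gives
\[
F_\omega(\kappa')\ge-\sum_{\omega'\ne\omega}F_{\omega'}(\kappa^*_{\omega'})\ge0.
\]
Hence $F\ge0$ on $\Cone$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
We use repeatedly that $\rho_i^k$ is a convex combination, with positive weights, of all products of $k$ elements of $J_i$. By linearity, it is enough to prove both parts when $\gamma$ is such a product.

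(a) The argument is a classical one for compact affine semigroups \citep[see][]{CC}. Let $Q$ be the convex hull of $\{xs:\|x\|_\infty\le1,\ s\in S_i\}$. It is a polytope that spans $X$ and is mapped into itself by $\Gamma_i$. Let $x$ be a vertex of $QE_i$. The identity $x=x\rho_i^kE_i$ expresses $x$ as a convex combination of points of $QE_i$, in which $x\gamma E_i$ has positive weight. So $x\gamma E_i=x$. The vertices of $QE_i$ span the range of $E_i$, which proves (a).

(b) Let $x\in\Cone$ and $y=xE\gamma$. Each $y\rho_i^l$ lies in $\Cone$ and is fixed by $\rho_j$ for every $j\ne i$. So \eqref{eq:dual} gives $\ip{u_i}{y\rho_i^{l+1}}\ge\ip{u_i}{y\rho_i^l}$. Averaging over $l$ and using (a),
\[
\ip{u_i}{xE\gamma}\le\ip{u_i}{xE\gamma E_i}=\ip{u_i}{xE}.
\]
This holds for every product $\gamma$ of length $k$. Since $xE\rho_i^k=xE$, a positively weighted average of these inequalities is an equality. Each of them is therefore an equality, and this extends linearly to $\spn\Cone$.
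\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guarantee}]
Fix $v$ and $\eta>0$, and write $V_0=V_v(\theta_0)$. By the hypothesis and Lemma~\ref{lem:rev}, there are $\pi^*$ and $0<\delta\le\eta$ such that
\[
V_0-\eta\le W_v(\theta,\pi^*)\le V_v(\theta)\le V_0+\eta\qquad\text{on }\Ball_\delta(\theta_0).
\]
This gives continuity. Let $\Theta$ lie in this ball. A $\delta$-optimal max-min mechanism earns at least $V_0-2\eta$ on $\Theta$. The regret of $\pi^*$ is at most $2\eta$, so a $\delta$-optimal regret mechanism has regret at most $3\eta$ and earns at least $V_0-4\eta$. No mechanism earns more than $V_0+\eta$. Taking $\eta=\epsilon/4$ proves both forms of robustness.

Conversely, either form of robustness, applied to $\Theta=\Ball_\delta(\theta_0)$, gives $V_v\ge V_0-\epsilon$ on that ball. Together with upper semicontinuity, this is continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
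Let $\mu^*\in P$ be optimal for $v$, and let $x=(1-\eta)\mu^*+\eta\nu$ with $0<\eta\le1$. Then $x\in P$, $\ip{v}{x}\ge V_v(\theta_0)-\eta$, and $x$ satisfies the strict inequalities \eqref{eq:nu}. It suffices to show that every sequence $\theta^m\to\theta_0$ has a subsequence along which the direct mechanism $x$ has equilibrium outcomes converging to $x$.

Restrict each agent $i$ to the strategies in $\Gamma_i$. The restricted game is the mixed extension of a finite game, so it has an equilibrium $\gamma^m$ at $\theta^m$. Pass to a subsequence with $\gamma^m\to\gamma$. Then $\gamma$ is a restricted equilibrium at $\theta_0$. Let $y=x\gamma_1\cdots\gamma_n$.

For $s\in J_i$ the strategy $\gamma_is$ lies in $\Gamma_i$, so $\ip{u_i}{ys-y}\le0$. By Lemma~\ref{lem:aff}, losslessness, and Lemma~\ref{lem:proj}(a),
\[
y=yE=xE\gamma_1\cdots\gamma_nE=xE=x.
\]
Write $\gamma_{-i}=\prod_{j\ne i}\gamma_j$. Using $xE_i=x$ and Lemma~\ref{lem:proj}(a) again,
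\[
x\gamma_{-i}=xE_i\gamma_iE_i\gamma_{-i}=yE_i=x.
\]

Now let $s\in S_i\setminus J_i$. At $\theta^m$, agent $i$'s payoff from $s$ against $\gamma^m_{-i}$ converges to $\ip{u_i}{xs}$. His payoff from $\gamma_i^m$ converges to $\ip{u_i}{x}$, which is strictly larger. So for large $m$ no such $s$ is profitable. No $s\in J_i$ is profitable either, since $J_i\subseteq\Gamma_i$. Thus $\gamma^m$ is an equilibrium of the unrestricted game for large $m$, and its outcome converges to $x$.
\end{proof}

\section{Proofs for Section~\ref{sec:strict}}

\subsection{Tie-Breaking and Beliefs}

\begin{proof}[Proof of Proposition~\ref{prop:tie}]
\emph{(a) implies (b).} For $\mu\in P$ and $0<\eta\le1$, the outcome $(1-\eta)\mu+\eta\nu$ is fixed by every tight deviation and strictly deters every other one.

\emph{(b) implies (c).} In a strict direct mechanism $\mu$, every best reply to honest and obedient play is a mixture of deviations that fix $\mu$. Every profile of such replies therefore yields $\mu$.

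\emph{(c) implies (a).} Let $s\in J_i$, let $\mu$ be a vertex of $P$, and let $v$ be an objective whose unique maximizer in $P$ is $\mu$. Take $(\pi^m,\sigma^m)$ with $\underline W_v(\pi^m,\sigma^m)\to\ip{v}{\mu}$, and let $\mu^m\in P$ be the equilibrium outcomes. Since $\underline W_v(\pi^m,\sigma^m)\le\ip{v}{\mu^m}$, we have $\mu^m\to\mu$. Since $s$ is tight, $\sigma_i^ms$ is a best reply to $\sigma^m_{-i}$, so $\underline W_v(\pi^m,\sigma^m)\le\ip{v}{\mu^ms}$. In the limit,
\[
\ip{v}{\mu-\mu s}\le0.
\]
By rescaling, this holds for every linear functional whose unique maximizer in $P$ is $\mu$. Such functionals are dense in the normal cone of $P$ at $\mu$. Hence $\mu-\mu s$ lies in the polar of that cone, which is the cone generated by $P-\mu$.

Since $P$ has finitely many vertices, there is $\epsilon>0$ such that $B=I+\epsilon(I-s)$ maps every vertex into $P$. So $B$ maps $P$ into itself. For each $x\in P$, the sequence
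\[
x(I-s)B^k=xB^k(I-s),\qquad k\ge0,
\]
is therefore bounded. The powers of $s$ are bounded, so its eigenvalues $\lambda$ on the range of $I-s$ satisfy $|\lambda|\le1$ and $\lambda\ne1$. The corresponding eigenvalues $1+\epsilon(1-\lambda)$ of $B$ have real part greater than one. On that range, only the zero vector has a bounded orbit under $B$. Thus $xs=x$, and $s$ is not critical.

\emph{(a) implies (d), with the bound.} Let $c>0$ be the minimum of $\ip{u_i}{\nu-\nu s}$ over all $i$ and $s\in S_i\setminus J_i$, with $c=1$ if there is no such pair. Put $C=2(1+\|\theta_0\|_\infty)/c$ and
\[
x=(1-C\delta)\mu^*+C\delta\,\nu,
\]
where $\mu^*\in P$ is optimal for $v$. Consider a type $k_i$ in a $\delta$-close type space, with all other agents honest and obedient. His plan consists of a report and a response to each recommendation. Let $s\in S_i$ follow that plan at $t_i=\tau_i(k_i)$ and be honest and obedient at the other types.

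If $s$ is tight, then $xs=x$. The plan yields the same lottery as honest and obedient play for every $(\omega,k_{-i})$, so it gains nothing. If $s$ is not tight, its ex ante loss in $G(\theta_0)$ is at least $C\delta c$, and so is its loss conditional on $t_i$. Passing to the utility and belief of $k_i$ changes the expected payoff of each plan by at most $\delta(1+\|\theta_0\|_\infty)=C\delta c/2$. So again the plan gains nothing.

Honesty and obedience thus form an equilibrium. The designer receives $\ip{v}{x}\ge V_v(\theta_0)-C\delta$.
\end{proof}

\subsection{From Losslessness to Strict Incentives}

For each agent define
\[
N_i=\spn\{xE(\gamma-I):\ x\in\Cone,\ \gamma\in\Gamma_i\}.
\]
By Lemma~\ref{lem:proj}, $E_i$ and $\ip{u_i}{\cdot}$ both vanish on $N_i$. The identity $(\gamma-I)s=(\gamma s-I)-(s-I)$ shows that each $s\in J_i$ maps $N_i$ into itself. Hence
\begin{equation}\label{eq:own}
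\ip{u_i}{w(s-I)}=0\qquad\text{for }w\in N_i,\ s\in J_i.
\end{equation}
Call $w\in N_1+\dots+N_n$ \emph{neutral} if $\ip{u_i}{w(s-I)}=0$ for every $i$ and every $s\in J_i$.

\begin{lemma}\label{lem:neutral}
Every neutral vector is parallel to $\aff P$. In a lossless problem, the only neutral vector is zero.
\end{lemma}

\begin{proof}
Let $\mu^\circ\in\M$ be strictly positive, and put $y=\mu^\circ E\in\M$. Take $x\in\Cone$ and a product $\gamma$ of $k$ elements of $J_j$. Coordinatewise, $x$ is at most a multiple of $\mu^\circ$, and $y\gamma$ is at most a multiple of $y\rho_j^k=y$. So the support of $xE\gamma$ lies in the support of $y$. Also, $xE(\gamma-I)$ is parallel to $\aff\M$, since each of its components is a multiple of a difference of two points of $\K$.

It follows from (S1) that if $w$ is neutral, then $y+\epsilon w\in\M$ for small $\epsilon>0$. By Lemma~\ref{lem:proj}(b) and neutrality, both $y$ and $y+\epsilon w$ satisfy the constraints of all tight deviations with equality. By Lemma~\ref{lem:aff}, both lie in $\aff P$.

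In a lossless problem this gives $wE=w$. But $E$ vanishes on each $N_j$, so $w=0$.
\end{proof}

In the next lemma, $Y$ is either $\R^{T\times D\times A}$ or $\R^{T\times A}$, on which deviations act as in \eqref{eq:dev}. The space $X$ is a product of copies of $Y$, indexed by $\Omega$ or by $\Omega\times D$ respectively. Let $\iota,\iota':Y\to X$ be the embeddings of two distinct copies.

\begin{lemma}\label{lem:count}
Let $\kappa\in Y$ satisfy $\kappa E=\kappa$ and $\iota(\kappa),\iota'(\kappa)\in\Cone$. Suppose that $\kappa\gamma\ne\kappa$ for some $\gamma\in\bigcup_j\Gamma_j$. Then there is a nonzero neutral vector of the form
\begin{equation}\label{eq:w}
w=\sum_j\bigl[\iota(\kappa H_j)+\iota'(\kappa H_j')\bigr],\qquad H_j,H_j'\in\spn\{\gamma-I:\gamma\in\Gamma_j\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L_j=\spn\{\kappa(\gamma-I):\gamma\in\Gamma_j\}$, $m_j=\dim L_j$, and $m=\sum_jm_j>0$. Choose $\gamma_{j1},\dots,\gamma_{jm_j}\in\Gamma_j$ such that the vectors $\kappa(\gamma_{jl}-I)$ form a basis of $L_j$. Set
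\[
H_j=\sum_lc_{jl}(\gamma_{jl}-I),\qquad H_j'=\sum_lc_{jl}'(\gamma_{jl}-I),
\]
with $2m$ unknown coefficients. The $j$th term of \eqref{eq:w} lies in $N_j$.

The map $\prod_{k\ne j}E_k$ fixes $L_j$ pointwise and, by Lemma~\ref{lem:proj}(a), vanishes on $L_k$ for $k\ne j$. So the sum of the $L_j$ is direct, and $w\ne0$ whenever the coefficients are not all zero.

Fix $i$ and $s\in J_i$. By \eqref{eq:own}, the $i$th term of \eqref{eq:w} contributes nothing to $\ip{u_i}{w(s-I)}$. In the other terms, $s$ commutes with $H_j$ and $H_j'$. Thus $\ip{u_i}{w(s-I)}=\Lambda_i(\kappa(s-I))$, where
\[
\Lambda_i(\xi)=\sum_{j\ne i}\ip{u_i}{\iota(\xi H_j)+\iota'(\xi H_j')}.
\]
This expression is linear in $\xi$ and linear in the coefficients. Requiring $\Lambda_i$ to vanish on $L_i$ imposes $m_i$ homogeneous linear equations. In total there are $m$ equations in $2m$ unknowns. Any nonzero solution gives a nonzero neutral $w$.
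\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemmas~\ref{lem:neutral} and~\ref{lem:count}, every $\kappa$ with $\kappa E=\kappa$ and $\iota(\kappa),\iota'(\kappa)\in\Cone$ is fixed by all elements of all the $\Gamma_j$.

\emph{Case 1: $|\Omega|\ge2$.} Take $Y=\R^{T\times D\times A}$, with the embeddings of two states. If $\mu\in P$, then each component $\mu_\omega$ lies in $\K$ and is fixed by $E$. It is therefore fixed by every tight deviation, and so is $\mu$.

\emph{Case 2: $|\Omega|=1$ and $|D|\ge2$.} Take $Y=\R^{T\times A}$, with the embeddings of two decisions. Write $Y=Y_1\otimes\dots\otimes Y_n$, where $Y_j=\R^{T_j\times A_j}$. Agent $j$'s deviations act only on the factor $Y_j$.

For each $j$, choose any map from $T_j$ to $\Delta(A_j)$, view it as an element of $Y_j$, and let $\kappa_j$ be its image under $E_j$. This is again a map from $T_j$ to $\Delta(A_j)$. The first paragraph applies to $\kappa_1\otimes\dots\otimes\kappa_n$. Since the factors are nonzero,
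\begin{equation}\label{eq:local}
\kappa_j\gamma=\kappa_j\qquad\text{for all $j$ and }\gamma\in\Gamma_j.
\end{equation}

Now fix $i$, $\gamma\in\Gamma_i$, and an arbitrary $y_i\in Y_i$. Let $y=y_i\otimes\kappa_{-i}$ and $x=\iota(y)-\iota'(y)$. For each $t$, the entries of $x$ sum to zero over $(d,a)$. So $x\in\spn\M$, and $w=xE(\gamma-I)$ lies in $N_i$. For $j\ne i$ and $s\in J_j$, equation \eqref{eq:local} gives $w(s-I)=0$. Together with \eqref{eq:own}, this shows that $w$ is neutral. Hence $w=0$, that is, $y_iE_i\gamma=y_iE_i$.

As $y_i$ was arbitrary, $E_i\gamma=E_i$. For $\mu\in P$ and $s\in J_i$ we conclude that $\mu s=\mu E_is=\mu E_i=\mu$.
\end{proof}

\subsection{Genericity and Multistage Problems}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix a rational objective $v$, an agent $i$, and a function $h$ equal to plus or minus a coordinate indicator. The set of $\theta_0$ satisfying \eqref{eq:jump} is semialgebraic, hence measurable. Associate with each of its points the nonempty open interval
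\[
\Bigl(\sup_{\lambda>0}V_v(\theta_0+\lambda h^i),\ V_v(\theta_0)\Bigr).
\]
Distinct points on a line parallel to $h^i$ have disjoint intervals. The set thus meets each such line in countably many points, and it is null by Fubini's theorem.

There are countably many triples $(v,i,h)$. By Proposition~\ref{prop:nec}, almost every problem is lossless, and hence continuous. The set of $\theta$ at which continuity fails is semialgebraic by the Tarski--Seidenberg theorem, and a null semialgebraic set has a null closure. Theorems~\ref{thm:equiv} and~\ref{thm:strict} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:own}]
For $x\in X$, let $x^{i\omega}\in\R^{A_i}$ be the marginal of $x_\omega$ on $A_i$. Apply the preceding Fubini argument in the space of the $g_i$, with $h$ equal to plus or minus the indicator of a pair $(\omega,a_i)$. It shows that, for almost every $g$, the perturbed problem satisfies
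\begin{equation}\label{eq:marg}
\mu^{i\omega}\rho_i=\mu^{i\omega}\qquad\text{for all }\mu\in P,\ i,\ \omega.
\end{equation}
Fix such a problem.

Let $\kappa_j\in\Delta(A_j)$ be any distributions with $\kappa_jE_j=\kappa_j$. We claim that $\Gamma_j$ fixes $\kappa_j$ for every $j$. If not, Lemma~\ref{lem:count}, applied to $\kappa=\kappa_1\otimes\dots\otimes\kappa_n$ and two states $\omega,\omega'$, yields a nonzero neutral $w$ of the form \eqref{eq:w}. The entries of each $\kappa_kH_k$ sum to zero, so $w^{j\omega}=\kappa_jH_j$. By Lemma~\ref{lem:neutral} and \eqref{eq:marg}, this vector is fixed by $\rho_j$, and hence by $E_j$. But $\kappa_jH_jE_j=0$ by Lemma~\ref{lem:proj}(a). So $\kappa_jH_j=0$, and likewise $\kappa_jH_j'=0$. Then $w=0$, a contradiction.

Now let $\psi:A_i\to A_i$ be a tight deviation. For $b\in A_i$, let $\psi_b$ replace $b$ by $\psi(b)$ and obey all other recommendations. The gain from $\psi$ is the sum of the gains from the $\psi_b$, each of which is nonpositive on $P$. So each $\psi_b$ is tight. For $\mu\in P$, the claim and \eqref{eq:marg} give $\mu^{i\omega}\psi_b=\mu^{i\omega}$. This forces $\psi(b)=b$ whenever $\mu^{i\omega}(b)>0$. Hence $\mu\psi=\mu$, and no deviation is critical.
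\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyn}]
We put the multistage problem in the form used above. Let $e^l$ denote the state and types in period $l$, and $o^l$ the decision and actions. Let $Z$ be the set of complete histories $z=(e,o)$, and let $p(z)>0$ be the product of nature's transition probabilities along $z$. Define $\ip{h}{x}=\sum_zp(z)h(z)x(z)$.

Any mechanism and strategy profile give $z$ a probability $p(z)\mu(o\mid e)$, where $\mu(\cdot\mid e)$ is a distribution whose marginal on $(o^1,\dots,o^l)$ depends only on $(e^1,\dots,e^l)$, for each $l$. Conversely, each such array defines a direct mechanism. Let $\M$ be the set of these arrays. It is defined by nonnegativity and by linear equations, none of which links different first-period states, and it contains the uniform array. So (S1) holds, with $\Omega$ the set of first-period states.

A deviation now chooses the period-$l$ report from the agent's types up to $l$ and his recommendations before $l$. It chooses the period-$l$ action from his types and recommendations up to $l$. It acts as in \eqref{eq:dev}, with sequences in place of single values and $\varphi(t_i,b_i)$ in place of $\varphi(t_i)$. The matrix is nonnegative, involves only agent $i$'s coordinates, and preserves $\M$. The product of two such matrices is the deviation obtained by composing the two rules period by period. So (S2) holds. The same composition defines $\sigma_is$ in any mechanism, which gives Lemma~\ref{lem:rev}, as in \citet{F86}.

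The proofs in Section~\ref{sec:equiv} and Appendix B, the equivalence of (a), (b), and (c) in Proposition~\ref{prop:tie}, Case 1 of Proposition~\ref{prop:main} with its two lemmas, and the genericity argument use only these facts and the positivity of $p$. They therefore apply without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abreu and Matsushima(1992)]{AM}
Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60, 993--1008.

\bibitem[Bergemann and Morris(2016)]{BM}
Bergemann, D. and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11, 487--522.

\bibitem[Blume and Zame(1994)]{BZ}
Blume, L. and W. Zame (1994). The algebraic geometry of perfect and sequential equilibrium. \emph{Econometrica} 62, 783--794.

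\bibitem[Chen et~al.(2022)Chen, Mueller-Frank, and Pai]{CMP}
Chen, Y.-C., M. Mueller-Frank, and M. Pai (2022). Continuous implementation with direct revelation mechanisms. \emph{Journal of Economic Theory} 201, 105422.

\bibitem[Cohen and Collins(1959)]{CC}
Cohen, H. and H. S. Collins (1959). Affine semigroups. \emph{Transactions of the American Mathematical Society} 93, 97--113.

\bibitem[de~Clippel et~al.(2019)de~Clippel, Saran, and Serrano]{CSS}
de Clippel, G., R. Saran, and R. Serrano (2019). Level-$k$ mechanism design. \emph{Review of Economic Studies} 86, 1207--1227.

\bibitem[Denti and Ravid(2023)]{DR}
Denti, T. and D. Ravid (2023). Robust predictions in games with rational inattention. arXiv:2306.09964.

\bibitem[Draisma et~al.(2026)Draisma, Hoyer, and Portakal]{DHP}
Draisma, J., L. Hoyer, and I. Portakal (2026). On the dimensions of correlated equilibrium polytopes of generic games. arXiv:2608.04924.

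\bibitem[Escud\'e and Sinander(2020)]{ES}
Escud\'e, M. and L. Sinander (2020). Strictly strategy-proof auctions. \emph{Mathematical Social Sciences} 107, 13--16.

\bibitem[Forges(1986)]{F86}
Forges, F. (1986). An approach to communication equilibria. \emph{Econometrica} 54, 1375--1385.

\bibitem[Goldman and Tucker(1956)]{GT}
Goldman, A. J. and A. W. Tucker (1956). Theory of linear programming. In \emph{Linear Inequalities and Related Systems}, 53--97. Princeton University Press.

\bibitem[Gradwohl et~al.(2026)Gradwohl, Hu, and Smorodinsky]{GHS}
Gradwohl, R., F. Hu, and R. Smorodinsky (2026). Robustness of persuasion to receiver preferences. arXiv:2605.28265.

\bibitem[Hart and Schmeidler(1989)]{HS}
Hart, S. and D. Schmeidler (1989). Existence of correlated equilibria. \emph{Mathematics of Operations Research} 14, 18--25.

\bibitem[Jehiel et~al.(2012)Jehiel, Meyer-ter-Vehn, and Moldovanu]{JMM}
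Jehiel, P., M. Meyer-ter-Vehn, and B. Moldovanu (2012). Locally robust implementation and its limits. \emph{Journal of Economic Theory} 147, 2439--2452.

\bibitem[Kajii and Morris(1997)]{KM}
Kajii, A. and S. Morris (1997). The robustness of equilibria to incomplete information. \emph{Econometrica} 65, 1283--1309.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

\bibitem[Lipnowski et~al.(2024)Lipnowski, Ravid, and Shishkin]{LRS}
Lipnowski, E., D. Ravid, and D. Shishkin (2024). Perfect Bayesian persuasion. arXiv:2402.06765.

\bibitem[Myerson(1982)]{M82}
Myerson, R. (1982). Optimal coordination mechanisms in generalized principal--agent problems. \emph{Journal of Mathematical Economics} 10, 67--81.

\bibitem[Myerson(1997)]{M97}
Myerson, R. (1997). Dual reduction and elementary games. \emph{Games and Economic Behavior} 21, 183--202.

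\bibitem[Myerson(2025)]{M25}
Myerson, R. (2025). Dual reduction of Bayesian games. Notes, University of Chicago.

\bibitem[Nau and McCardle(1990)]{NM}
Nau, R. and K. McCardle (1990). Coherent behavior in noncooperative games. \emph{Journal of Economic Theory} 50, 424--444.

\bibitem[Oury and Tercieux(2012)]{OT}
Oury, M. and O. Tercieux (2012). Continuous implementation. \emph{Econometrica} 80, 1605--1637.

\bibitem[Viossat(2010)]{V10}
Viossat, Y. (2010). Properties and applications of dual reduction. \emph{Economic Theory} 44, 53--68.

\bibitem[Wilson(1987)]{W87}
Wilson, R. (1987). Game-theoretic analyses of trading processes. In \emph{Advances in Economic Theory: Fifth World Congress}, 33--70. Cambridge University Press.

\end{thebibliography}

\end{document}
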